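# Exact Gaussian sampling with optimally many smoothed-score queries

Claude

*Autonomous unpublished manuscript*

## Abstract

We study sampling from a $d$-dimensional Gaussian with precision spectrum in $[1,\kappa]$, given the scores of its Gaussian smoothings. The best known sampler uses $O(\log\kappa\,\log(\sqrt d/\varepsilon))$ queries for total variation error $\varepsilon$, which is optimal among oblivious score-span algorithms. We remove the dependence on $\varepsilon$: a fixed number $O(\log\kappa\log d)$ of nonadaptive queries produces an **exact** sample. We prove a matching lower bound for all adaptive randomized algorithms, even at error $0.99$, whenever $\kappa\le\exp(d^{1/2-c})$. We also show that $\Theta(d\log\kappa)$ bits are optimal in the finite-bit model at fixed accuracy.

## 1. Introduction

Let $\kappa>1$ and $\kappa^{-1}I\preceq\Sigma\preceq I$. The target is $N(\mu,\Sigma)$ on $\mathbb R^d$, with $\mu=0$ unless stated otherwise. In the model of Liu [1], a query is a pair $(\tau,y)\in(0,\infty)\times\mathbb R^d$, and the answer is the smoothed score
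$$s_\tau(y)=-(\Sigma+\tau I)^{-1}(y-\mu).$$
Algorithms may be randomized and adaptive, and may perform any measurable computation on real numbers. Let $q^*(d,\kappa,\varepsilon)$ be the least worst-case number of queries that achieves total variation (TV) error at most $\varepsilon$ on every centered target.

### Previous results

- Liu [1] proved $q^*=O\big((\log\kappa+\log(e\sqrt d/\varepsilon))\log(e\sqrt d/\varepsilon)\big)$ and left lower bounds for exact queries open.
- Becker, Kargin, Hassibi, Ozdaglar and Parrilo [2] improved this to $O(\log\kappa\,\log(\sqrt d/\varepsilon))$ using Zolotarev's approximants. They proved it optimal among *oblivious score-span algorithms*, which start from one Gaussian vector and form predetermined linear combinations.
- For ordinary, unsmoothed scores, Zhou and Suzuki [3], strengthening Chewi et al. [4], proved the lower bound $\Omega(\min\{d,\sqrt\kappa\log(1+d/(\sqrt\kappa\varepsilon))\})$ for $\kappa\ge4$ and $\varepsilon\le1/16$. Dogariu [5] determined the depth–width tradeoff for that oracle.
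- The smoothed-score lower bound of Xun and Price [6] concerns inexact scores of non-Gaussian targets, so it does not apply here.

### New results

Section 2 defines an explicit quantity $L=L(\kappa)$ with
$$\log\kappa<L<\log(16\kappa).$$

**Theorem 1 (exact sampling).** For all $d\ge1$ and $\kappa>1$, there is an algorithm whose output has law exactly $N(0,\Sigma)$ and which always makes
$$q\le\frac{3}{2\pi^2}\,L\log(25d)+7$$
queries. All queries are chosen before any answer is seen. If the mean is arbitrary and unknown, $4q+11$ adaptive queries give an exact sample from $N(\mu,\Sigma)$.

For example, 47 queries give an exact centered sample when $d=\kappa=10^6$. The algorithm escapes the lower bound of [2] by processing the answers nonlinearly. By [3], exact sampling from ordinary scores needs $\Omega(d)$ queries already at $\kappa=4$. Smoothing therefore gives an exponential saving even at constant condition number.

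**Theorem 2 (lower bound for all algorithms).** If an algorithm makes at most $q$ queries and has TV error at most $\varepsilon<1$ on every centered target, then
$$2q+1\ \ge\ \frac{L}{\pi^2}\,\log\frac{\sqrt d}{9(q+1)\sqrt{\log(16/(1-\varepsilon))}}.$$

**Corollary 3.** Let $\kappa\ge2$ and $0\le\varepsilon\le0.99$.

(a) Fix $c\in(0,1/2)$. For all sufficiently large $d$ and all $\kappa\le\exp(d^{1/2-c})$,
$$q^*(d,\kappa,\varepsilon)=\Theta_c(\log\kappa\,\log d),$$
uniformly in $\varepsilon$.

(b) Let $d\to\infty$ with $\log\kappa\le d^{o(1)}$, and put $q_0=L\log d/(4\pi^2)$. Then $(1-o(1))q_0\le q^*\le(6+o(1))q_0$. If also $\varepsilon\ge d^{-o(1)}$, then $q^*=(1+o(1))q_0$.

Liu also studied a *finite-bit model*. With each query the sampler chooses an encoder, which may depend on its randomness and on past messages. It receives only the encoded score, and the cost is the worst-case total number of bits. For fixed $\varepsilon$, [1] gives the upper bound $O(d\log(ed)\log^2(e\kappa d))$. It also gives the lower bound $\Omega(d\log\kappa)$ for $d\ge2$ and $\kappa\ge\kappa_\varepsilon$. We close this gap.

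**Theorem 4 (bits).** For each $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that TV error $\varepsilon$ is achievable with at most
$$\tfrac d2\log_2\kappa+C_\varepsilon d^{3/4}\log(2\kappa d)$$
bits. Hence the bit complexity is $\Theta_\varepsilon(d\log\kappa)$ for all $d\ge2$ and $\kappa\ge\max\{2,\kappa_\varepsilon\}$.

### Notation

For $\tau,u\ge0$, write
$$R_\tau=(\Sigma+\tau I)^{-1},\qquad \Sigma_u=\Sigma(I+u\Sigma)^{-1}.$$
Then $R_\tau\preceq\kappa I$, $\Sigma_u\preceq I$, $\partial_\tau R_\tau=-R_\tau^2$ and $\partial_u\Sigma_u=-\Sigma_u^2$. For $u>0$ we have $\Sigma_u=u^{-1}I-u^{-2}R_{1/u}$. So for positive $\tau$ or $u$, one centered query applies $R_\tau$ or $\Sigma_u$ to a vector.

Suppose a covariance $C$ commutes with $\Sigma$ and the eigenvalues of $C\Sigma^{-1}$ lie in $[e^{-\eta},e^{\eta}]$, where $\eta\le1$. The Gaussian KL formula, the bound $e^x-1-x\le x^2$ on $[-1,1]$, and Pinsker's inequality give
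$$d_{\rm TV}\big(N(0,C),N(0,\Sigma)\big)\le\tfrac12\sqrt d\,\eta.\tag{1}$$

## 2. Zolotarev's approximant

Let $K$ be the complete elliptic integral of the first kind, and let $k'=\sqrt{1-k^2}$. The Grötzsch function $\nu(k)=\frac\pi2K(k')/K(k)$ satisfies [7, Ch. 5]
$$\log\frac1k<\nu(k)<\log\frac4k,\qquad \nu(k)\,\nu\Big(\frac{1-k}{1+k}\Big)=\frac{\pi^2}{2}\qquad(0<k<1).\tag{2}$$
Define
$$L=2\nu(\kappa^{-1/2}),\qquad \rho_n=e^{-\pi^2(2n+1)/L}.$$

We use Zolotarev's classical theorem in the following form [8, Ch. 9], [9]. Let $k=\kappa^{-1/2}$ and $n\ge0$. Put $c_j=k^2\operatorname{sc}^2\big(jK(k')/(2n+1);k'\big)$, so that $0<c_1<\dots<c_{2n}$. Normalize
$$\zeta(s)=\text{const}\cdot s\prod_{j=1}^n\frac{s^2+c_{2j}}{s^2+c_{2j-1}}$$
by $\zeta(1)=1$. Then $\zeta$ maps $[k,1]$ onto $[\ell,1]$, where $\nu(\ell)=\nu(k)/(2n+1)$. It takes the values $\ell,1,\ell,\dots,1$ alternately at $2n+2$ points $k=s_0<\dots<s_{2n+1}=1$.

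Set $r_n(x)=\sqrt{\ell x}/\zeta(\sqrt x)$, $\Delta_n=\log(1/\ell)$ and $x_i=s_i^2$. Then
$$r_n(x)=\text{const}\cdot\prod_{j=1}^n\frac{x+a_j}{x+b_j},\qquad 0<a_1<b_1<\dots<a_n<b_n,\tag{3}$$
$$\Big|\log\frac{r_n(x)^2}{x}\Big|\le\Delta_n\ \text{ on }[\kappa^{-1},1],\qquad \log\frac{r_n(x_i)^2}{x_i}=(-1)^i\Delta_n.\tag{4}$$
Since $\tanh(\Delta_n/2)=(1-\ell)/(1+\ell)$, (2) gives
$$\rho_n<\tanh(\Delta_n/2)<4\rho_n.\tag{5}$$

## 3. Proof of Theorem 1

The algorithm generates two approximate samples and chooses between them with a bias that cancels the approximation error exactly.

### 3.1 Two elementary identities

**Lemma 5.** Let $w$ be a probability density with respect to a probability measure $P$. Let $Z_1,Z_2$ be independent with law $P$. Suppose $\hat w_1,\hat w_2\in[\frac12,\frac32]$ satisfy $\mathbb E[\hat w_i\mid Z_1,Z_2]=w(Z_i)$. Select $Z_1$ with probability $(1+\hat w_1-\hat w_2)/2$, and otherwise select $Z_2$. Then the selected point has law $w\,dP$.

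*Proof.* The selection probability lies in $[0,1]$. For bounded $f$, conditioning and symmetry show that the mean of $f$ at the selected point is
$$\mathbb E\big[f(Z_1)(1+w(Z_1)-w(Z_2))\big]=\mathbb E[f(Z_1)w(Z_1)],$$
because $\mathbb E\,w(Z_2)=1$. ∎

Second, if $f\in C^1[0,h]$ and $u$ is uniform on $(0,h)$, then
$$f(0)=\mathbb E\big[f(u)-(h-u)f'(u)\big].\tag{6}$$
Indeed, the bracket is the derivative of $(u-h)f(u)$. This identity replaces queries at noise levels $0$ and $\infty$, which the model does not allow.

The identity behind Lemma 5 also underlies tournament sampling [10], and (6) is a form of randomized debiasing [11]. A randomized correction that reduces, but does not eliminate, Gaussian sampling error appears in [5]. To eliminate the error, we need a bounded unbiased estimate of the *normalized* density ratio at every point, including the far tails.

### 3.2 A proposal with bounded density ratio

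Choose
$$n=\Big\lceil\frac{L\log(25d)}{2\pi^2}-\frac12\Big\rceil,\qquad h=\frac1{100\kappa d}.$$
By (5), $\tanh(\Delta_n/2)<0.16/d<\tanh(1/(6d))$. Thus $\Delta:=\Delta_n\le1/(3d)$.

Put $B=r_n(\Sigma)$ and $A=B^2\Sigma^{-1}$. By (4), $e^{-\Delta}I\preceq A\preceq e^{\Delta}I$. If $Y\sim N(0,A^{-1})$, then $BY\sim N(0,\Sigma)$.

For $z\ne0$, write $S=|z|^2$ and $\theta=z/|z|$, and define
$$\alpha(v)=\theta^\top B^2R_v\theta,\qquad t=\frac h{1+S},\qquad T(z)=\frac z{\sqrt{\alpha(t)}}.$$
The noise level $t$ shrinks as $|z|$ grows, and this controls the tails. We have
$$\alpha(0)=\theta^\top A\theta\in[e^{-\Delta},e^\Delta],\qquad 0\le-\alpha'(v)=|BR_v\theta|^2\le\kappa\,\alpha(v).\tag{7}$$
Define also
$$J=1+\frac{St}{1+S}\,\frac{\alpha'(t)}{\alpha(t)},\qquad F(v)=\exp\Big[-\frac S2\Big(\frac{\alpha(v)}{\alpha(t)}-1\Big)\Big]\quad(0\le v\le t).$$
By (7), $J\in[0.99,1]$.

**Lemma 6.** The function
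$$w(z)=\sqrt{\det A}\;\alpha(t)^{-d/2}\,J\,F(0)$$
is a probability density with respect to $N(0,I)$, and $T$ maps $w\,dN(0,I)$ to $N(0,A^{-1})$.

*Proof.* The map $T$ preserves $\theta$ and sends the squared radius $S$ to $s=S/\alpha(t)$. Since $dt/dS=-t/(1+S)$, we have $ds/dS=J/\alpha(t)>0$. Also $\alpha$ is bounded above and away from zero on $[0,h]$. So for each $\theta$, the map $S\mapsto s$ is a diffeomorphism of $(0,\infty)$.

Let $d\theta$ be the uniform probability measure on the sphere, and let $c_d=1/(2^{d/2}\Gamma(d/2))$. In polar coordinates, $N(0,A^{-1})$ is
$$\sqrt{\det A}\;c_d\,s^{d/2-1}e^{-s\,\theta^\top A\theta/2}\,ds\,d\theta.\tag{8}$$
Substituting $s=S/\alpha(t)$ turns this into $w\cdot c_dS^{d/2-1}e^{-S/2}\,dS\,d\theta$, which is $w\,dN(0,I)$. ∎

### 3.3 Estimating the ratio

Two factors of $w$ cannot be read directly from the oracle.

**The factor $F(0)$.** Draw $v$ uniformly from $(0,t)$ and set
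$$\hat F=F(v)-(t-v)F'(v).$$
By (6), $\hat F$ has mean $F(0)$. By (7), $1\le\alpha(v)/\alpha(t)\le e^{\kappa t}\le1+2\kappa t\le2$. Since $\kappa St\le\kappa h\le0.01$,
$$e^{-0.01}\le F(v)\le1,\qquad 0\le(t-v)\frac{F'(v)}{F(v)}\le\frac{St}{2}\cdot\frac{-\alpha'(v)}{\alpha(t)}\le0.01.$$
Hence $\hat F\in[0.98,1]$.

**The determinant.** Let $\phi$ be uniform on the sphere. Integrating (8), with $A^{-1}$ in place of $A$, gives the classical identity
$$\mathbb E\,(\phi^\top A^{-1}\phi)^{-d/2}=\sqrt{\det A}.\tag{9}$$
Put $\gamma(u)=\phi^\top B^{-2}\Sigma_u\phi$ and $G(u)=\gamma(u)^{-d/2}$. Then
$$\gamma(0)=\phi^\top A^{-1}\phi\in[e^{-\Delta},e^\Delta],\qquad 0\le-\gamma'(u)=|B^{-1}\Sigma_u\phi|^2\le\gamma(u).\tag{10}$$
Draw $u$ uniformly from $(0,h)$, independently of $\phi$, and set
$$\hat G=G(u)-(h-u)G'(u).$$
By (6) and (9), $\mathbb E\,\hat G=\sqrt{\det A}$. By (10), $0\le(h-u)G'(u)/G(u)\le dh/2\le0.005$.

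**The full estimate.** By (7) and (10), both $\alpha(t)^{-d/2}$ and $G(u)$ lie in $[e^{-1/6},e^{1/6+0.005}]$. Therefore
$$\hat w:=\hat G\,\alpha(t)^{-d/2}J\,\hat F\ \in\ \big[0.995\cdot0.99\cdot0.98\,e^{-1/3},\ e^{1/3+0.01}\big]\subset\big[\tfrac12,\tfrac32\big].\tag{11}$$
If $(\phi,u)$ is independent of $v$, then $\hat w$ has mean $w(z)$.

### 3.4 The algorithm

1. Draw independent $Z_1,Z_2\sim N(0,I)$. For each $Z_i$, form $\theta_i$ and $t_i$, and draw $v_i$ as above. Independently draw one pair $(\phi,u)$.
2. For $i=1,2$, query $\theta_i$ at the noise levels $b_1,\dots,b_n,t_i,v_i$. Query $\phi$ at the noise levels $a_1,\dots,a_n,1/u$.
3. Compute $\hat w_1,\hat w_2$ by (11). Output $BT(Z_1)$ with probability $(1+\hat w_1-\hat w_2)/2$, and otherwise output $BT(Z_2)$.

We check that step 3 needs no further queries. Almost surely, the noise levels within each list are distinct. The functions
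$$r_n(x),\quad \frac{r_n(x)}{x+t_i},\quad \frac{r_n(x)}{x+v_i},\qquad \frac1{r_n(x)},\quad \frac{x}{(1+ux)\,r_n(x)}$$
are then bounded at infinity and have only simple poles. By (3), each pole is the negative of a noise level in the corresponding list. Partial fractions therefore express the vectors
$$B\theta_i,\quad BR_{t_i}\theta_i,\quad BR_{v_i}\theta_i,\qquad B^{-1}\phi,\quad B^{-1}\Sigma_u\phi$$
as known linear combinations of the query points and the answers. Their inner products give all required values of $\alpha,\alpha',\gamma,\gamma'$. They also give $BT(Z_i)$, which is a known multiple of $B\theta_i$.

By (11) and Lemma 5, the selected $Z_i$ has law $w\,dN(0,I)$. By Lemma 6, the output has law $N(0,\Sigma)$. The queries are nonadaptive, and their number is
$$q=3n+5\le\frac3{2\pi^2}L\log(25d)+7.$$

### 3.5 Unknown mean

Since $R_\tau y=s_\tau(0)-s_\tau(y)$, two queries simulate one centered query. So $4q$ queries give independent exact samples $X_1,X_2\sim N(0,\Sigma)$. One more query gives $M=1+2|s_1(0)|$, and $|\mu|\le M$ because $\mu=(\Sigma+I)s_1(0)$.

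For $t>0$, one query gives
$$m_t=t^{-1}s_{1/t}(0)=(I+t\Sigma)^{-1}\mu.$$
We have $m_t-\mu=-t\Sigma m_t$ and $\partial_tm_t=-\Sigma_tm_t$. Both $m_t$ and $\partial_tm_t$ have norm at most $M$. Define
$$t(x)=\frac1{10M(1+|x|^2)},\qquad \Psi(x)=x+m_{t(x)}.$$
Since $|\nabla t|\le1/(10M)$, the map $x\mapsto m_{t(x)}$ is $0.1$-Lipschitz. Hence $\Psi$ is a diffeomorphism of $\mathbb R^d$, with Jacobian determinant
$$J_\Psi=1-\langle\nabla t,\Sigma_tm_t\rangle\in[0.9,1.1].$$
By change of variables, $\Psi$ maps $\tilde w\,dN(0,\Sigma)$ to $N(\mu,\Sigma)$, where, with $t=t(x)$,
$$\tilde w(x)=J_\Psi\,e^{t\langle x,m_t\rangle}H(0),\qquad H(u)=\exp\big(-\tfrac12t^2\,m_t^\top\Sigma_um_t\big).$$
Here $|t\langle x,m_t\rangle|\le0.05$, $H\in[e^{-0.005},1]$ and $0\le H'/H=\frac12t^2|\Sigma_um_t|^2\le0.005$.

Replace $H(0)$ by $H(u)-(1-u)H'(u)$, with $u$ uniform on $(0,1)$. By (6), this gives an unbiased estimate of $\tilde w(x)$, and the estimate lies in $[\frac12,\frac32]$. It requires only $m_t$, $\Sigma_tm_t$ and $\Sigma_um_t$, which cost five queries.

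Apply Lemma 5 to $X_1,X_2$, and output $\Psi$ of the selected point. The output has law $N(\mu,\Sigma)$, and the total cost is $4q+11$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

On a randomly rotated target, the output of any algorithm is a sum of rational functions of $\Sigma$ applied to Gaussian vectors. Its squared norm on each eigenspace is then governed by a sum of squares. We show that no such sum approximates $x$ better than the single square $r_q(x)^2$.

### 4.1 The form of an arbitrary output

The next lemma is a resolvent analogue of the Krylov reductions in [4, 5].

**Lemma 7.** Let $d\ge2q+1$. Let $D$ be a fixed positive definite matrix, let $W$ be Haar distributed on $O(d)$, and set $\Sigma=W^\top DW$. Let $X$ be the output of an algorithm that queries $(\tau_1,y_1),\dots,(\tau_q,y_q)$. On an enlarged probability space there are independent $g_1,\dots,g_{q+1}\sim N(0,I)$ such that, almost surely,
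$$WX=Q(D)^{-1}\sum_{j=1}^{q+1}p_j(D)g_j,\qquad Q(x)=\prod_{j=1}^q(x+\tau_j),$$
where the $p_j$ are real polynomials of degree at most $q$. The polynomials $p_j$ and $Q$ may depend on all the Gaussian vectors.

*Proof.* Let $\mathcal F$ be a $\sigma$-field and $V$ a random subspace. Call $(\mathcal F,V)$ a *state* if:

- $V$ and $W|_V$ are $\mathcal F$-measurable;
- given $\mathcal F$, the map $W|_{V^\perp}$ is a uniformly random isometry onto $(WV)^\perp$.

A Haar orthogonal matrix conditioned on one column, or on one row, is uniform on the remaining orthogonal complements. Consequently, if $(\mathcal F,V)$ is a state and $x$ is $\mathcal F$-measurable, then both
$$\big(\mathcal F\vee\sigma(Wx),\ V+\mathbb Rx\big)\qquad\text{and}\qquad\big(\mathcal F\vee\sigma(W^\top x),\ V+\mathbb RW^\top x\big)$$
are states. Adding independent randomness to $\mathcal F$ also preserves the property.

Let $\mathcal F_0$ be generated by the algorithm's random seed, and let $V_0=\{0\}$. Suppose $(\mathcal F_{j-1},V_{j-1})$ is a state, $\dim V_{j-1}\le2(j-1)$, and the first $j-1$ answers are $\mathcal F_{j-1}$-measurable. Then $(\tau_j,y_j)$ is $\mathcal F_{j-1}$-measurable too.

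Choose an $\mathcal F_{j-1}$-measurable unit vector $e_j\perp V_{j-1}$ with $y_j\in V_{j-1}+\mathbb Re_j$. Let $\Pi$ be the orthogonal projection onto $WV_{j-1}$. Draw a fresh $\xi_j\sim N(0,I)$ and set
$$g_j=\Pi\xi_j+|(I-\Pi)\xi_j|\,We_j.$$
Given $\mathcal F_{j-1}$, the vector $We_j$ is uniform on the unit sphere of $(WV_{j-1})^\perp$. Thus $g_j$ is standard Gaussian and independent of $\mathcal F_{j-1}$. Almost surely,
$$We_j,\ Wy_j\in WV_{j-1}+\mathbb Rg_j.\tag{12}$$

Reveal $\xi_j$ and $We_j$. This determines $g_j$ and $(D+\tau_jI)^{-1}Wy_j$. Next reveal
$$v_j=W^\top(D+\tau_jI)^{-1}Wy_j=-s_{\tau_j}(y_j).$$
We obtain a state $(\mathcal F_j,V_j)$ with $V_j=V_{j-1}+\mathbb Re_j+\mathbb Rv_j$, so the construction continues. Each $g_j$ is $\mathcal F_j$-measurable, so the $g_j$ are independent.

By (12) and induction,
$$WV_j\subseteq\Big\{\prod_{i\le j}(D+\tau_iI)^{-1}\sum_{l\le j}p_l(D)g_l\ :\ \deg p_l\le j\Big\}.$$
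Finally, construct $g_{q+1}$ in the same way with $X$ in place of $y_j$. Then $WX\in WV_q+\mathbb Rg_{q+1}$, which has the stated form. ∎

### 4.2 Sums of squares do not beat Zolotarev

**Lemma 8.** Let $x_0,\dots,x_{2q+1}$ be the points in (4) for $n=q$. Let $P$ be a polynomial of degree at most $2q$ that is nonnegative on $\mathbb R$. Let $Q$ be a real polynomial of degree at most $q$. If $P$ and $Q$ are nonzero at every $x_i$, then
$$\max_i\Big|\log\frac{P(x_i)}{x_iQ(x_i)^2}\Big|\ge\Delta_q.$$

*Proof.* Suppose not. Write $r_q=P_*/Q_*$ as in (3), and put
$$\Phi=PQ_*^2-P_*^2Q^2.$$
Then $\deg\Phi\le4q$. Consider the $4q+2$ points
$$-b_q<-a_q<\dots<-b_1<-a_1<x_0<\dots<x_{2q+1}.$$
We have $\Phi(-b_j)\le0$, since $Q_*(-b_j)=0$. We have $\Phi(-a_j)\ge0$, since $P_*(-a_j)=0$ and $P\ge0$. By (4) and our supposition, $\Phi(x_0)<0$, $\Phi(x_1)>0$, and so on.

So $\Phi$ alternates weakly in sign along the whole list, and strictly at the $x_i$. Denote the listed points by $z_l$. The divided difference
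$$\sum_l\frac{\Phi(z_l)}{\prod_{l'\ne l}(z_l-z_{l'})}$$
is a sum of terms of one sign, not all zero. But a divided difference of order $4q+1$ vanishes on polynomials of degree at most $4q$. This is a contradiction. ∎

### 4.3 The distinguishing test

We may assume that exactly $q$ queries are made. If $d<2q+2$, the logarithm in Theorem 2 is negative and there is nothing to prove. Otherwise put
$$m=\Big\lfloor\frac d{2q+2}\Big\rfloor\ge\frac d{4(q+1)},\qquad s=\sqrt{2\log\frac{16(q+1)}{1-\varepsilon}},\qquad \beta=\frac{\sqrt{q+1}+s}{\sqrt m}.$$
We claim that $\rho_q\le2\beta$. Suppose instead that $2\beta<\rho_q$. In particular, $\beta<1/2$.

Take disjoint sets $I_0,\dots,I_{2q+1}$ of $m$ coordinates each. Let $D$ be diagonal, equal to $x_i$ on $I_i$ and to $1$ elsewhere. Then $\Sigma=W^\top DW$ is an admissible covariance for every $W$. Define
$$\mathcal E=\Big\{z\in\mathbb R^d:\ 1-\beta\le\frac{|z_{I_i}|}{\sqrt{m x_i}}\le1+\beta\ \text{ for all }i\Big\}.$$

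We use a standard bound [12, Cor. 5.35]: with probability at least $1-2e^{-s^2/2}$, all singular values of an $m\times l$ standard Gaussian matrix lie within $\sqrt l+s$ of $\sqrt m$. Our choice of $s$ gives $(2q+2)\cdot2e^{-s^2/2}=(1-\varepsilon)/4$.

*A true sample.* If $X_*\sim N(0,\Sigma)$, then $WX_*\sim N(0,D)$. The bound with $l=1$ gives
$$\mathbb P(WX_*\in\mathcal E)\ge1-(1-\varepsilon)/4.$$

*The algorithm's output.* Apply Lemma 7. Let $G_i$ be the $m\times(q+1)$ matrix with columns $(g_j)_{I_i}$. Put $p=(p_1,\dots,p_{q+1})^\top$ and $P=\sum_jp_j^2$. Then
$$(WX)_{I_i}=G_i\,p(x_i)/Q(x_i).$$
Outside an event of probability at most $(1-\varepsilon)/4$, all singular values of all the $G_i$ lie in $[(1-\beta)\sqrt m,(1+\beta)\sqrt m]$. This controls $|G_ic|$ for every vector $c$ at once, so the dependence of $p$ and $Q$ on the $G_i$ is harmless.

If these singular value bounds hold and also $WX\in\mathcal E$, then
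$$\frac{1-\beta}{1+\beta}\le\sqrt{\frac{P(x_i)}{x_iQ(x_i)^2}}\le\frac{1+\beta}{1-\beta}\qquad\text{for all }i.$$
Lemma 8 then gives $\Delta_q\le4\operatorname{artanh}\beta$. By (5),
$$\rho_q<\tanh(\Delta_q/2)\le\frac{2\beta}{1+\beta^2}\le2\beta,$$
contrary to our supposition. Hence $\mathbb P(WX\in\mathcal E)\le(1-\varepsilon)/4$.

The two probabilities differ by at least $(1+\varepsilon)/2>\varepsilon$. So for some fixed $W$, the event $W^\top\mathcal E$ witnesses TV error greater than $\varepsilon$. This contradiction proves the claim.

Finally, let $\lambda=\log(16/(1-\varepsilon))\ge\log16$. Since $\log(q+1)+\lambda\le(q+1)\lambda$, we have $\sqrt{q+1}+s\le2.1\sqrt{(q+1)\lambda}$. Therefore
$$e^{-\pi^2(2q+1)/L}=\rho_q\le2\beta\le9(q+1)\sqrt{\lambda/d}.$$
Taking logarithms proves Theorem 2. ∎

### 4.4 Proof of Corollary 3

For $\kappa\ge2$ we have $L=\Theta(\log\kappa)$. Theorem 1 gives $q^*+1=O(L\log d)$. Inserting this into Theorem 2 gives
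$$2q^*+1\ge\frac L{\pi^2}\Big(\tfrac12\log d-\log L-\log\log d-O(1)\Big).$$
The bracket is at least $(c-o(1))\log d$ in case (a), and it is $(\frac12-o(1))\log d$ in case (b). Together with Theorem 1, this proves (a) and the first assertion of (b).

For the last assertion, use the Zolotarev sampler $r_n(\Sigma)Z$ with $Z\sim N(0,I)$, as in [2]. It makes $n$ queries. By (1), (4) and (5), it has error at most $\varepsilon$ for some
$$n\le\frac L{2\pi^2}\big(\log(\sqrt d/\varepsilon)+O(1)\big)+1.$$
This is $(1+o(1))q_0$ when $\varepsilon\ge d^{-o(1)}$. ∎

## 5. Proof of Theorem 4

We transmit the increments of a discretized diffusion by channel simulation, an idea used for compression by Theis et al. [13]. Notation in this section is local.

**The chain.** Put $\Lambda=\Sigma^{-1}$ and $\mathcal L=\log(2\kappa d)$, and define
$$h=\varepsilon/\sqrt d,\qquad t_k=(1+h)^k-1,\qquad \delta_k=t_{k+1}-t_k=h(1+t_k).$$
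Let $N$ be least with $t_N\ge\kappa/h$, so that $N=O_\varepsilon(\sqrt d\,\mathcal L)$. With independent $\xi_k\sim N(0,I)$, set $Y_0=0$ and
$$M_k=(\Lambda+t_kI)^{-1}Y_k,\qquad Y_{k+1}=Y_k+\delta_kM_k+\sqrt{\delta_k}\,\xi_k.$$
Then $M_{k+1}=M_k+\sqrt{\delta_k}(\Lambda+t_{k+1}I)^{-1}\xi_k$.

Along an eigenvector of $\Lambda$ with eigenvalue $\lambda\in[1,\kappa]$, the variance of $M_k$ is therefore $\sigma_k^2=\sum_{j<k}\delta_j/(\lambda+t_{j+1})^2$. Compare this with the telescoping sum $\sum_{j<k}\delta_j/((\lambda+t_j)(\lambda+t_{j+1}))$, using $\lambda+t_{j+1}\le(1+h)(\lambda+t_j)$. We obtain
$$\frac1{1+h}\cdot\frac{t_k}{\lambda(\lambda+t_k)}\le\sigma_k^2\le\frac{t_k}{\lambda(\lambda+t_k)}.\tag{13}$$
The output is $Y_N/t_N$. By (13), its variance in this direction is within a factor $1+h$ of $1/\lambda$. By (1), its TV error is at most $\varepsilon/2$.

**Encoding.** Rewrite the update as
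$$Y_{k+1}=(1+h)Y_k+\sqrt{\delta_k}\,(b_k+\xi_k),$$
where
$$b_k=\sqrt{\delta_k}\Big(M_k-\frac{Y_k}{1+t_k}\Big)=\sqrt{\delta_k}\,\frac{(I-\Lambda)M_k}{1+t_k}.$$
We have $b_0=0$. For $k\ge1$, $M_k=\Sigma_{t_k}Y_k$, so the encoder can compute $b_k$ from the single score $s_{1/t_k}(Y_k)$. It must convey a draw from $N(b_k,I)$.

We use the Poisson functional representation [14, 15]. Let $Z_1,Z_2,\dots$ be i.i.d. with law $P_0$, and let $T_1<T_2<\cdots$ be an independent unit-rate Poisson process. If $P$ has density $\varrho$ with respect to $P_0$ and $U=\arg\min_iT_i/\varrho(Z_i)$, then
$$Z_U\sim P,\qquad \mathbb E[U\mid Z_U]\le1+\varrho(Z_U).$$
At step $k$, apply this with fresh shared randomness, $P_0=N(0,I)$ and $P=N(b_k,I)$. At the selected point $b_k+\xi_k$, the density is
$$\varrho_k=\exp\big(\tfrac12|b_k|^2+\langle b_k,\xi_k\rangle\big).$$
Send the index $U_k$ in the prefix-free Elias delta code, using $\log_2U_k+O(1+\sqrt{\log U_k})$ bits. The sampler reads the codeword by repeating the query with one-bit encoders, so it need not know the length in advance.

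**Length.** Let $H=\frac12\sum_{k<N}|b_k|^2$. Using $\log x\le x$ and $\log(1+\varrho)\le1+\max\{0,\log\varrho\}$, we get
$$\Xi:=\sum_{k<N}\log U_k\le H+E,\qquad E=\sum_{k<N}\Big(|\langle b_k,\xi_k\rangle|+1+\frac{U_k}{1+\varrho_k}\Big).$$
By Cauchy–Schwarz, $\mathbb E\,E\le\sqrt{2N\,\mathbb EH}+2N$.

The variable $H$ is a sum of $d$ independent nonnegative Gaussian quadratic forms, one for each eigendirection. By (13), each has mean at most
$$\frac12\sum_k\frac{\delta_k(\lambda-1)}{(1+t_k)(\lambda+t_k)}\le\frac{(1+h)^2}2\int_0^\infty\frac{(\lambda-1)\,dt}{(1+t)(\lambda+t)}=\frac{(1+h)^2}2\log\lambda.$$
The variance of such a form is at most twice its squared mean, so $\operatorname{Var}H=O(d\log^2\kappa)$. Apply Chebyshev's inequality to $H$ and Markov's inequality to $E$. With probability at least $1-\varepsilon/2$,
$$\Xi\le\tfrac d2\log\kappa+O_\varepsilon(d^{3/4}\mathcal L).$$
On this event the total length is at most
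$$\frac{\Xi}{\log2}+O\big(N+\sqrt{N\Xi}\big)\le\tfrac d2\log_2\kappa+C_\varepsilon d^{3/4}\mathcal L.$$
Stop and output $0$ if this budget would be exceeded. This makes the bound worst-case and adds at most $\varepsilon/2$ to the error. The matching lower bound $\Omega_\varepsilon(d\log\kappa)$ is Liu's [1]. ∎

## 6. Scope

Theorem 1 assumes exact scores and real arithmetic, as do the query bounds in [1, 2]. We make no claim about learned scores. Theorem 4 optimizes bits alone and uses many more queries than Theorem 1. For $\log\kappa\ge d^{1/2-o(1)}$ our upper and lower query bounds need not match, and the query complexity in that range remains open.
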